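\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{upgreek}
\usepackage[all]{xy}

\newcommand{\OmegaB}{{\Upomega}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\Fibset}{\mathop{\mathcal{F}\mathit{ib}}\nolimits}
\newcommand{\Simp}{\operatorname{Simp}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Tcal}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{point}[theorem]{}

\title{Homotopy excision and Quillen's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

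\begin{abstract}
Chach\'olski, Scherer, and Werndli proved that the total fibers of a
commutative square of spaces are killed by the joins of the loop spaces of the
fibers of its two initial maps, together with the loop spaces of its push-out
fibers. We give a short proof of this theorem, with no connectivity
assumptions. We exhibit a total fiber as a value of a diagram whose homotopy
colimit is contractible, nullify the values, and apply the lemma behind
Quillen's Theorem~B.
\end{abstract}

\maketitle

\section*{Introduction}

Spaces are usually built by homotopy push-outs, whereas homotopy groups, fibers,
and loop spaces are adapted to homotopy pull-backs. To pass from one to the
other, one needs to know how close a push-out is to being a pull-back. The
theorem of Blakers and Massey~\cite{BM} answers with a number, the connectivity
of the total fiber. Localization theory~\cite{Bousfield,Farjoun} allows a finer
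answer. A set of spaces $M$ \emph{kills} a space $X$, written $X>M$, if $X$
becomes contractible once the members of $M$ are made contractible. After
earlier work of Chach\'olski~\cite{Triad}, the following inequality was obtained
by Chach\'olski, Scherer, and Werndli~\cite[Theorem~1]{CSW}. Our aim is to give
it a short proof.

\begin{thm}\label{main}
Let $\Tcal$ be the set of total fibers and $\Rcal$ the set of push-out fibers
(see~\ref{pt squares}) of a commutative square of spaces
\begin{equation}\label{square}
\vcenter{\xymatrix@C=1.5pc@R=1.5pc{
A \ar[r]^{f} \ar[d]_{g} & B \ar[d]\\
C \ar[r] & D}}
\end{equation}
Then $\Tcal>\bigl(\OmegaB\Fibset(f)\ast\OmegaB\Fibset(g)\bigr)\cup\OmegaB\Rcal$.
\end{thm}

The spaces may be empty or disconnected; the conventions of~\cite{CSW} for these
cases are recalled in Section~\ref{sec notation}. For a homotopy push-out square
of simply connected spaces, the theorem reads $T>\Omega F\ast\Omega G$, where
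$T$ is the total fiber and $F$, $G$ are the homotopy fibers of $f$, $g$.
Comparing connectivities gives the classical theorem.

Here is the argument in that special case. By a base change we make $D$
contractible. Then $T$ is the homotopy fiber of both outer columns of the
diagram
\[
\xymatrix@C=1.5pc@R=1.5pc{
F \ar[d] & F\vee G \ar[l]\ar[r]\ar[d] & G \ar[d]\\
C & A \ar[l]\ar[r] & B}
\]
and both rows have contractible homotopy push-outs. The homotopy fiber of the
middle column maps to each copy of $T$ with fiber $\Omega F\ast\Omega G$. Apply
the nullification $P$ with respect to this join to all the vertical fibers. The
result is a diagram of weak equivalences indexed by a contractible category, so
its homotopy colimit is $PT$. By naturality, $T\to PT$ factors through the
homotopy push-out of the top row. This map is therefore null-homotopic, which
means that $PT$ is contractible. For a general square the indexing category has
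the homotopy type of a push-out fiber~$R$, and the same argument factors
$T\to PT$ through $\Omega R$.

We know of three earlier approaches. The proof in~\cite{CSW} starts from an
inequality for the James map~\cite[Theorem~7.2]{Desusp} and improves a rough
estimate in several stages. Anel, Biedermann, Finster, and Joyal~\cite{ABFJ}
generalize the type-theoretic proof of the classical theorem~\cite{FFLL} and
Rezk's translation of it~\cite{Rezk}. Their route to Theorem~\ref{main} uses
that the maps with killed fibers form the left class of a factorization system,
and a descent theorem for squares that are pull-backs up to such maps.
W\"arn~\cite{Waern} constructs an infinite filtration of the homotopy pull-back
and identifies each stage by induction. The last two approaches give more than
we do here, as they apply in any $\infty$-topos.

Several of our ingredients come from earlier work. The base change is that
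of~\cite[Proposition~4.1]{CSW}. Comparing the two sides through a wedge is the
idea of~\cite{FFLL}, and the diagram above is a pointed form of the one used
in~\cite{Rezk,ABFJ}, which are the proofs closest to ours. The join is computed
by Ganea's method~\cite{Ganea}. Localizing a diagram of fibers one value at a
time is familiar from fiberwise localization and the group completion theorem,
see~\cite{Farjoun,CPS}.

What we add is the observation that, if the base change is done first, then the
total fiber is itself a value of the diagram. It is then enough to show that the
single map $T\to PT$ is null-homotopic, and this follows from naturality. No
factorization system, localized descent theorem, or filtration is needed. We do
not even use that killed spaces are closed under extensions by fibrations, or
that the fibers of $X\to PX$ are killed: the decisive step,
Corollary~\ref{cor factor}, is a statement about arbitrary coaugmented homotopy
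functors. Moreover, general squares are treated at once, without passing through
the case of a push-out.

\section{Notation and standard facts}
\label{sec notation}

This section fixes our conventions and lists the results that we quote.

\begin{point}{\bf Fibers, loops, and paths.}\label{pt fibers}
Spaces are unpointed simplicial sets, and connected spaces are non-empty.
Constructions on sets of spaces are performed member by member, and membership
is understood up to weak equivalence. The join $X\ast Y$ is the homotopy
push-out of $X\leftarrow X\times Y\to Y$, so that $X\ast\emptyset\simeq X$.

For a map $u$, the set $\Fibset(u)$ consists of its homotopy fibers over all
components of its target. A pull-back square in which one of the two given maps
is a fibration is a homotopy pull-back. If $u'$ is the base change of $u$ in
such a square, then $\Fibset(u')\subset\Fibset(u)$.

The symbol $\OmegaB X$ stands for the loop space of $X$ if $X$ is connected, and
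for the empty space otherwise. A \emph{path space} of $X$ is a homotopy fiber of
a map $\Delta[0]\to X$, that is, the space of paths between two given vertices.
If $X$ is connected, then all its path spaces are weakly equivalent to
$\OmegaB X$. Given maps $f$ and $g$, we write $\Jcal(f,g)$ for the set of joins
$K_1\ast K_2$, where $K_1$ is a path space of a member of $\Fibset(f)$ and $K_2$
is a path space of a member of $\Fibset(g)$.
\end{point}

\begin{point}{\bf Squares.}\label{pt squares}
The set $\Tcal$ of \emph{total fibers} of the square~\eqref{square} consists of
the homotopy fibers of the map from $A$ to the homotopy pull-back of
$B\to D\leftarrow C$. The set of \emph{push-out fibers} is
$\Rcal=\Fibset(Q\to D)$, where $Q$ is the homotopy push-out of
$C\leftarrow A\to B$.
\end{point}

\begin{point}{\bf Homotopy colimits.}\label{pt hocolim}
We write $NI=\hocolim_I\Delta[0]$ for the nerve of a small category $I$, and
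$\Simp(X)$ for the category of simplices $\sigma\colon\Delta[n]\to X$ of a
space~$X$. A map $E\to X$ defines a functor
$\sigma\mapsto E_\sigma=\Delta[n]\times_XE$ on $\Simp(X)$. If $E\to X$ is a
fibration, then the values of this functor are its homotopy fibers, and all
morphisms are sent to weak equivalences. We use four classical facts.

\begin{enumerate}
\item[(H1)] Base change of simplicial sets preserves colimits and double mapping
cylinders. Hence, for a homotopy push-out of spaces over $X$, the homotopy fiber
over a vertex of $X$ is the homotopy push-out of the homotopy
fibers~\cite{Puppe}.

\item[(H2)] The natural map $\hocolim_{\sigma\in\Simp(X)}E_\sigma\to E$ is a
weak equivalence, see \cite[p.~183]{Farjoun} or \cite[Section~4]{CPS}. The case
$E=X$ shows that $N\Simp(X)$ is naturally weakly equivalent to $X$.

\item[(H3)] (Thomason's theorem, \cite[Theorem~26.8]{CS}.) Let $I$ be the
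Grothendieck construction of two functors $u_k\colon I_0\to I_k$, $k=1,2$. It is
obtained from $I_0\amalg I_1\amalg I_2$ by adding one morphism $\sigma\to\tau$
for each $\sigma$ in $I_0$ and each morphism $u_k\sigma\to\tau$ in $I_k$. A
diagram of spaces $\Phi$ on $I$ amounts to diagrams $\Phi_0,\Phi_1,\Phi_2$ on
$I_0,I_1,I_2$ with natural maps $\Phi_0\to\Phi_ku_k$. Its homotopy colimit is
the homotopy push-out of
\[
\hocolim_{I_2}\Phi_2\longleftarrow\hocolim_{I_0}\Phi_0
\longrightarrow\hocolim_{I_1}\Phi_1 .
\]

\item[(H4)] (Quillen's lemma, \cite[\S1]{Quillen}, \cite[Section~IV.5]{GJ}.) If
a diagram of spaces $\Psi$ on $I$ sends all morphisms to weak equivalences,
then, for every object $i$, the canonical map from $\Psi(i)$ to the homotopy
fiber of $\hocolim_I\Psi\to NI$ over $i$ is a weak equivalence.
\end{enumerate}
\end{point}

\begin{point}{\bf Nullification.}\label{pt null}
Let $M$ be a set of spaces. A Kan complex $Z$ is \emph{$M$-null} if the
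inclusion of the constant maps $Z\to\map(W,Z)$ is a weak equivalence for all $W$
in $M$. A map $u$ is an \emph{$M$-equivalence} if $\map(u,Z)$ is a weak
equivalence for all $M$-null $Z$. From localization theory we need only the
existence of a functor $P_M$ with $M$-null values and of a natural
$M$-equivalence $\eta\colon X\to P_MX$, see \cite[1.A]{Farjoun} or
\cite[Chapter~4]{Hirschhorn}. It follows formally that $u$ is an $M$-equivalence
if and only if $P_Mu$ is a weak equivalence.

By definition, $X>M$ if $P_MX$ is contractible, or equivalently if
$X\to\Delta[0]$ is an $M$-equivalence. A set of spaces is killed by $M$ if each
of its members is. For instance $M>M$. If $M$ contains the empty space, then all
$M$-null spaces are contractible, and $M$ kills every space.
\end{point}

\begin{lemma}\label{lem null}
\textup{(a)} If $\Fibset(u)>M$, then $u$ is an $M$-equivalence.

\textup{(b)} If $K_1>M$, then $K_1\ast K_2>M$ for every space $K_2$.
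\end{lemma}

\begin{proof}
A homotopy colimit of $M$-equivalences is an $M$-equivalence, since $\map(-,Z)$
turns homotopy colimits into homotopy limits. For (a), we may assume that
$u\colon E\to X$ is a fibration. By (H2) it is then the homotopy colimit of the
$M$-equivalences $E_\sigma\to\Delta[n]$. For (b), the projection
$K_1\times K_2\to K_2$ is an $M$-equivalence by~(a). Thus the map from
$K_1\ast K_2$ to the contractible space $\Delta[0]\ast K_2$ is a homotopy
push-out of $M$-equivalences.
\end{proof}

\section{The main construction and an example}
\label{sec main}

The geometric content of Theorem~\ref{main} is the following statement, in which
no localization occurs.

\begin{theorem}\label{thm diagram}
Let $R$ be the homotopy push-out of $C\xleftarrow{g}A\xrightarrow{f}B$, and let
$T$ be a non-empty homotopy fiber of $(f,g)\colon A\to B\times C$. There is a
diagram of spaces $\Phi$, indexed by a small category $I$, such that:
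\begin{enumerate}
\item[(a)] $NI\simeq R$ and $\hocolim_I\Phi$ is contractible;
\item[(b)] $\Phi(i)\simeq T$ for some object $i$;
\item[(c)] for every morphism $\alpha$ of $I$, the map $\Phi(\alpha)$ is a weak
equivalence or has all its homotopy fibers in $\Jcal(f,g)$.
\end{enumerate}
\end{theorem}

We construct $\Phi$ in Section~\ref{sec diagram}. It will be used through the
next corollary.

\begin{corollary}\label{cor factor}
In the situation of Theorem~\ref{thm diagram}, let $L$ be a functor from spaces
to spaces with a natural map $\eta\colon X\to LX$. Assume that $Lu$ is a weak
equivalence whenever $u$ is a weak equivalence or
$\Fibset(u)\subset\Jcal(f,g)$. Then, in the homotopy category,
$\eta\colon T\to LT$ factors through a path space of $R$.
\end{corollary}

\begin{proof}
We may take $T=\Phi(i)$. Naturality of $\eta$ gives a commutative diagram
\[
\xymatrix@C=1.8pc@R=1.5pc{
T \ar[r]\ar[d]_{\eta} & H \ar[r]\ar[d] & \hocolim_I\Phi \ar[r]\ar[d]
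  & NI \ar@{=}[d]\\
LT \ar[r] & H' \ar[r] & \hocolim_IL\Phi \ar[r] & NI}
\]
where $H$ and $H'$ are the homotopy fibers over $i$ of the two maps to $NI$.
By~(c), the functor $L\Phi$ sends all morphisms to weak equivalences, so
$LT\to H'$ is a weak equivalence by (H4). Hence $\eta$ factors through $H$,
which by~(a) is a path space of $R$.
\end{proof}

The following example is only meant as an illustration.

\begin{example}\label{ex suspension}
Let $A$ be connected and $B=C=\Delta[0]$, so that $T\simeq A$ and
$R\simeq\Sigma A$. The values of the diagram constructed in
Section~\ref{sec diagram} are then $A$ and the homotopy fiber $\Sigma\Omega A$
of the fold map $A\vee A\to A$. Property~(c) amounts to fibration sequences
$\Omega A\ast\Omega A\to\Sigma\Omega A\to A$, as in~\cite{Ganea}. The corollary
says that, for $M=\{\Omega A\ast\Omega A\}$, the map $A\to P_MA$ factors through
$\Omega\Sigma A$.
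\end{example}

\section{Reduction to a product}
\label{sec reduction}

Theorem~\ref{thm diagram} concerns the fibers of a map into a product. We check
here that every total fiber is of this form.

\begin{proposition}\label{prop reduction}
Let $T$ be a total fiber of the square~\eqref{square}. There are maps
$C'\xleftarrow{g'}A'\xrightarrow{f'}B'$ whose homotopy push-out belongs to
$\Rcal$ and for which
\[
\Fibset(f')\subset\Fibset(f),\qquad \Fibset(g')\subset\Fibset(g),\qquad
T\in\Fibset(A'\to B'\times C').
\]
\end{proposition}

\begin{proof}
We may assume that $B\to D$ and $C\to D$ are fibrations. Then $T$ is the
homotopy fiber of $A\to B\times_DC$ over a vertex $(b,c)$, with image $d$ in
$D$. Factor $d\colon\Delta[0]\to D$ through a fibration $D'\to D$ with $D'$
contractible, and let a prime denote base change along this fibration. The two
inclusions hold by~\ref{pt fibers}. By (H1), the homotopy push-out of $f'$ and
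$g'$ is the homotopy fiber of $Q\to D$ over $d$. The vertex $(b,c)$ lifts to
$(B\times_DC)'=B'\times_{D'}C'$, so $T$ is a homotopy fiber of
$A'\to B'\times_{D'}C'$. Finally, $B'\times_{D'}C'\to B'\times C'$ is a weak
equivalence, being the base change of the weak equivalence $D'\to D'\times D'$
along a fibration.
\end{proof}

\section{Fibrations with a section}
\label{sec section}

The joins in Theorem~\ref{main} all come from the next lemma. For a trivial
fibration it is the usual description of the homotopy fiber of
$F\vee G\subset F\times G$.

\begin{lemma}\label{lem wedge}
Let $p\colon X\to G$ be a fibration with a section $s$, let $a$ be a vertex of
$G$, and let $F=p^{-1}(a)$. Every homotopy fiber of the inclusion
$F\vee G=F\cup s(G)\subset X$ is a join $K_1\ast K_2$, where $K_1$ is a path
space of a fiber of $p$ and $K_2$ is a path space of $G$.
\end{lemma}

\begin{proof}
In the diagram
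\[
\xymatrix@C=2pc@R=1.5pc{
\Delta[0] \ar[r]^-{s(a)}\ar[d]_{a} & F \ar[r]\ar[d] & \Delta[0] \ar[d]^{a}\\
G \ar[r]^-{s} & X \ar[r]^-{p} & G}
\]
the right square and the outer rectangle are homotopy pull-backs, and hence so
is the left square. Fix a vertex $x$ of $X$, and let $K_1$ and $K_2$ be the
homotopy fibers over $x$ of $s$ and of $F\subset X$. The homotopy fibers over
$x$ of the four corners of the left square form a homotopy pull-back square with
contractible terminal corner. Its other three corners are thus
$K_1\leftarrow K_1\times K_2\to K_2$. By (H1), the homotopy fiber of
$F\vee G\subset X$ over $x$ is $K_1\ast K_2$.

The right square shows that $K_2$ is a path space of $G$. The left square, with
the vertex $p(x)$ in place of $a$, shows that $K_1$ is a path space of
$p^{-1}(p(x))$.
\end{proof}

\section{The proof of Theorem~\ref{thm diagram}}
\label{sec diagram}

We first construct compatible fibrations over $A$, $B$, and $C$. The diagram
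$\Phi$ will consist of their fibers.

\begin{point}{\bf Three fibrations.}\label{pt three}
We may assume that $B$ and $C$ are Kan complexes and that
$(f,g)\colon A\to B\times C$ is a fibration, with fiber $T$ over a vertex
$(b,c)$. Then $f$ and $g$ are fibrations too. Put $F=f^{-1}(b)$ and
$G=g^{-1}(c)$, so that $T=F\cap G$. The restrictions $g\colon F\to C$ and
$f\colon G\to B$ are base changes of $(f,g)$, and hence fibrations.

Choose a vertex $a$ of $T$, and let $F\vee G$ be the result of gluing disjoint
copies of $F$ and $G$ at $a$. Set $X=G\times_BA$ and $Y=A\times_CF$, and define
\[
w\colon F\vee G\longrightarrow X\times_AY=G\times_BA\times_CF,\qquad
\begin{cases}
w(x)=(a,x,x) & \text{for $x$ in $F$,}\\
w(y)=(y,y,a) & \text{for $y$ in $G$.}
\end{cases}
\]
Factor $w$ as a weak equivalence $F\vee G\to V$ followed by a fibration
$V\to X\times_AY$. Since $X\to A$ and $Y\to A$ are fibrations, so are the maps
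from $V$ to $X$, to $Y$, and to $A$. The three coordinates give a commutative
diagram whose columns are fibrations:
\begin{equation}\label{three}
\vcenter{\xymatrix@C=1.8pc@R=1.5pc{
F \ar@{->>}[d]_{g} & V \ar[l]\ar[r]\ar@{->>}[d] & G \ar@{->>}[d]^{f}\\
C & A \ar[l]_{g}\ar[r]^{f} & B}}
\end{equation}
The top row is weakly equivalent to the pair of collapse maps
$F\leftarrow F\vee G\to G$. Its homotopy push-out is therefore a wedge of two
cones, which is contractible.

The projection $X\to G$ is a base change of the fibration $f\colon A\to B$. It
has the section $y\mapsto(y,y)$, and its fiber over $a$ is $\{a\}\times F$.
Hence the component $F\vee G\to X$ of $w$ is exactly the inclusion of
Lemma~\ref{lem wedge}. In the same way, the component $F\vee G\to Y$ is the
inclusion of that lemma for the projection $Y\to F$, which is a base change of
$g\colon A\to C$ with section $x\mapsto(x,x)$. Since $F\in\Fibset(f)$ and
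$G\in\Fibset(g)$, we obtain
\begin{equation}\label{joins}
\Fibset(V\to X)\subset\Jcal(f,g)\qquad\text{and}\qquad
\Fibset(V\to Y)\subset\Jcal(f,g).
\end{equation}
\end{point}

\begin{point}{\bf The diagram of fibers.}
Let $I$ be the Grothendieck construction of
\[
\Simp(C)\longleftarrow\Simp(A)\longrightarrow\Simp(B).
\]
Let $\Phi(\sigma)$ be $F_\sigma$, $V_\sigma$, or $G_\sigma$, according as
$\sigma$ is a simplex of $C$, $A$, or $B$. For $\sigma$ in $A$, the
diagram~\eqref{three} provides natural maps
$F_{g\sigma}\leftarrow V_\sigma\to G_{f\sigma}$, and these make $\Phi$ a functor
on $I$.

By (H2) and (H3), the spaces $NI$ and $\hocolim_I\Phi$ are the homotopy
push-outs of the bottom row and of the top row of~\eqref{three}. This proves
(a). The value of $\Phi$ at the vertex $b$ of $B$ is $G_b=T$, which proves (b).

Since the columns of~\eqref{three} are fibrations, $\Phi$ sends the morphisms of
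the three simplex categories to weak equivalences. Every other morphism is sent
to a map $V_\sigma\to G_{f\sigma}$ or $V_\sigma\to F_{g\sigma}$, followed by a
weak equivalence. Now $G_{f\sigma}=X_\sigma$ and $F_{g\sigma}=Y_\sigma$, where
$X$ and $Y$ are viewed as spaces over $A$. So these two maps are base changes of
the fibrations $V\to X$ and $V\to Y$, and (c) follows from~\eqref{joins}.\qed
\end{point}

\section{Proof of Theorem~\ref{main}}
\label{sec proof}

Put $M=\bigl(\OmegaB\Fibset(f)\ast\OmegaB\Fibset(g)\bigr)\cup\OmegaB\Rcal$. If
$M$ contains the empty space, it kills every space and we are done. Otherwise
all members of $\Rcal$ are connected, and at least one of the maps $f$, $g$ has
only connected homotopy fibers. By symmetry we may assume that $f$ does.

We claim that $\Jcal(f,g)>M$. Let $K_1$ and $K_2$ be path spaces of
$F\in\Fibset(f)$ and $G\in\Fibset(g)$, so that $K_1\simeq\OmegaB F$. If $G$ is
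connected, then $K_1\ast K_2\simeq\OmegaB F\ast\OmegaB G$ belongs to $M$. If it
is not, then $K_1\simeq\OmegaB F\ast\OmegaB G$ belongs to $M$, and
$K_1\ast K_2>M$ by Lemma~\ref{lem null}(b).

Now let $T$ be a total fiber. Take $C'\xleftarrow{g'}A'\xrightarrow{f'}B'$ as in
Proposition~\ref{prop reduction}, with homotopy push-out $R\in\Rcal$. The map
$f'$ has connected homotopy fibers, so it is bijective on components. As $\pi_0$
takes homotopy push-outs to push-outs, $\pi_0C'\cong\pi_0R$ is a single point.
Thus $A'\to B'\times C'$ is bijective on components, and $T$ is not empty.

Since $\Jcal(f',g')\subset\Jcal(f,g)$, the claim and Lemma~\ref{lem null}(a)
allow us to apply Corollary~\ref{cor factor} to $f'$ and $g'$ with $L=P_M$. It
shows that $\eta\colon T\to P_MT$ factors, up to homotopy, through $\OmegaB R$.
This space belongs to $M$ and $P_MT$ is $M$-null, so $\eta$ is homotopic to a
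constant map. Composition with $\eta$ is a bijection $[P_MT,P_MT]\to[T,P_MT]$ of
sets of homotopy classes, so the identity of $P_MT$ is homotopic to a constant
map as well. Hence $P_MT$ is contractible, that is, $T>M$.\qed

\end{document}
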